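\documentclass[11pt,fleqn]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Organic glasses: exact leading asymptotics for deep clusters in the dipolar energy landscape}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Random dipoles create in a polar organic glass an energy landscape whose correlations decay as $1/r$. We derive rigorously the leading asymptotics of the probability that a site belongs to a cluster of at least $s$ sites with energies above a high threshold $U_0$. The landscape is not assumed to be Gaussian, and $s$ and $U_0$ may grow at any relative rate. The answer is given by one explicit scaling function. For rigid dipoles it describes a crossover of the exponent from $U_0^2s^{1/3}$ to $U_0^3$. If the dipoles have a Gaussian component, however small, the same asymptotics holds for the number of clusters of exactly $s$ sites. In the Gaussian landscape the exponent is $6/5$ times the one conjectured from the distribution of domain averages.
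\end{abstract}

\section{Introduction}

A charge carrier in a polar organic glass interacts with many frozen, randomly oriented dipoles, and there are too few free carriers to screen this interaction. At large distances its random energy $U$ has the correlation function $A\sigma^2a/r$, where $\sigma$ is the rms disorder, $a$ is the lattice scale, and $A\approx0.76$ for the simple cubic lattice \cite{NV,DPK}. Sites of extreme energy therefore come in large groups. A cluster is a maximal set of sites with $U>U_0$ connected through nearest neighbors, and $n_s$ is the number of clusters of $s$ sites per lattice site. By symmetry, the same numbers count the deep wells that trap carriers.

Novikov and Van der Auweraer \cite{NVdA} and Novikov \cite{N09} estimated $n_s$ by the probability that the average of a Gaussian field over a sphere of $s$ sites exceeds $U_0$. They conjectured that this estimate is asymptotically exact for $s\gg1$ and $U_0\gg\sigma$:
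\begin{equation}\label{hyp}
-\ln n_s\simeq B_d\frac{U_0^2}{\sigma^2}s^{1/3},\qquad B_d=\frac{5}{4A(36\pi)^{1/3}}\approx0.34 .
\end{equation}
Later Novikov showed that the far tail of the one-site distribution in the dipolar glass is not Gaussian \cite{N15}.

Rigorous work has concentrated on Gaussian fields, mostly on the free field, which also has $1/r$ correlations. The cost of raising this field in a large domain is governed by the electrostatic capacity \cite{BDZ,Sz15}, and the capacity of a sphere enters the bounds for macroscopic holes in an infinite cluster \cite{Sz19}. Panagiotis and Severo \cite{PS} proved that the capacity of a finite cluster has an exponential tail. This gives $n_s\le\exp(-cs^{1/3})$ with an unspecified $c$; see \cite{DPR} for related bounds on metric graphs. Sharp constants are known for the radius of a cluster \cite{GRS,MS}, and for clusters of a fixed size at $U_0\to\infty$ \cite{CG}.

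In this paper we find the leading asymptotics for large deep clusters in the lattice dipolar glass itself, uniformly in the size and the threshold. In particular, we show that (\ref{hyp}) has the right form but the wrong coefficient. Section~\ref{s2} states the results, and Sections~\ref{s3}--\ref{s5} prove them.

\section{Cluster numbers for dipolar energy landscapes}\label{s2}

We put $a=1$, absorb the carrier charge and the dielectric constant into the dipole moments, and write $u$ for $U_0$. The energy at a site $x\in\Z^3$ is
\begin{equation}
U(x)=\sum_{y\in\Z^3}p_y\cdot q(x-y),\qquad q(x)=\frac{x}{|x|^3},\quad q(0)=0 .
\end{equation}
The vectors $p_y$ are independent and have a common isotropic distribution. Let $\Lambda(t)=\ln\langle e^{t p^{(1)}}\rangle$, where $p^{(1)}$ is a Cartesian component, and let $\kappa=\Lambda''(0)>0$. Then $A\sigma^2=4\pi\kappa$. We assume that
\begin{equation}\label{conc}
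\psi(\tau)=\Lambda(\sqrt\tau)\quad\text{is finite and concave for }\tau\ge0 .
\end{equation}
Gaussian dipoles have $\Lambda=\kappa t^2/2$; they generate the Gaussian field with exactly the correlation function of the dipolar glass. Rigid dipoles of unit length have $\Lambda=\ln(\sinh t/t)=\sum_{n\ge1}\ln(1+t^2/\pi^2n^2)$. Both satisfy (\ref{conc}), and the condition is preserved under addition of independent vectors.

It also holds for rigid dipoles occupying each site with probability $\nu\ge3/5$. Here $e^{\psi}=\sum a_n\tau^n/n!$, and the ratios $a_{n+1}/a_n=\nu/6,\ 1/10,\ 1/14,\dots$ do not increase. The derivative $\psi'$ is the mean of these ratios with weights $a_n\tau^n/n!$, so it does not increase with $\tau$.

Let $R=(3s/4\pi)^{1/3}$ be the radius of a sphere of volume $s$, and define
\begin{equation}\label{F}
F(u,R)=\max_{Q\ge0}\,[\,uQ-W(Q,R)\,],\qquad W(Q,R)=4\pi\int_R^\infty\Lambda(Q/r^2)\,r^2dr .
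\end{equation}
The substitution $Q=\lambda R^2$ gives the scaling form
\begin{equation}\label{Phi}
F=R^3\Phi(u/R),\qquad\Phi(v)=\max_{\lambda\ge0}[v\lambda-w(\lambda)],\qquad w(\lambda)=2\pi\lambda^{3/2}\int_0^\lambda\frac{\Lambda(t)}{t^{5/2}}\,dt .
\end{equation}
Let $\Pi_s$ be the probability that a given site belongs to a cluster of at least $s$ sites. Our main result is that for all sufficiently large $u$ and $s$, with no relation between them,
\begin{equation}\label{main}
-\ln\Pi_s=R^3\,\Phi(u/R)\,[1+O(\eta)],\qquad\eta=\frac{\sqrt{\ln u}}{u}+R^{-1/50}.
\end{equation}
In particular, there is no infinite cluster and $\Pi_s=\sum_{s'\ge s}s'n_{s'}$. Throughout, the constants $c,C>0$ and those in $O(\cdot)$ depend only on the distribution of the dipoles.

Since $n_s\le\Pi_s$, equation (\ref{main}) bounds every $n_s$ from above. This bound is attained in two senses. First, if $u/R$ is bounded (the constants may then depend on the bound),
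\begin{equation}\label{window}
-\ln n_{s'}=R^3\,\Phi(u/R)\,[1+O(\eta)]\quad\text{for some }s'\in[s,(1+C\eta)s].
\end{equation}
Second, suppose that $p_y=p_y'+\gamma g_y$, where $\gamma>0$ and the $g_y$ are independent standard Gaussian vectors, independent of the $p'_y$. This includes the Gaussian field, and also rigid dipoles with arbitrarily weak Gaussian fluctuations. Then for \emph{all} sufficiently large $u$ and $s$
\begin{equation}\label{exact}
-\ln n_s=R^3\,\Phi(u/R)\,[1+O(\eta^{1/6})].
\end{equation}

Let us consider the limiting cases. For the Gaussian field $\Phi(v)=v^2/8\pi\kappa$, and for any other distribution this is the limit of small $v$. Thus
\begin{equation}\label{B}
F\simeq B\,\frac{U_0^2}{\sigma^2}\,s^{1/3},\qquad B=\frac1{2A}\left(\frac3{4\pi}\right)^{1/3}=\frac65B_d\approx0.41 .
\end{equation}
The hypothesis (\ref{hyp}) therefore fails, both in the joint limit and for $s\to\infty$ at any fixed, sufficiently high threshold. The factor $6/5$ is the ratio of the Coulomb energies of a uniformly charged ball and a conducting ball. The most probable fluctuation with a given average is parabolic and falls below that average near the surface, while a cluster needs a plateau.

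For rigid unit dipoles $w=2\pi\lambda^2/3-\pi\lambda^4/225+\dots$ at small $\lambda$. At large $\lambda$, termwise integration of the series for $\Lambda$ gives $w\simeq\frac43\sqrt{2\pi}\,\zeta(3/2)\lambda^{3/2}$. Hence
\begin{equation}\label{limits}
\Phi(v)=\frac{3v^2}{8\pi}\left(1+\frac{3v^2}{800\pi^2}+\dots\right)\quad(v\to0),\qquad
\Phi(v)\simeq\frac{v^3}{24\pi\,\zeta(3/2)^2}\quad(v\to\infty).
\end{equation}
For $u\gg R$ the dipoles around the cluster are saturated, and the leading exponent no longer depends on $s$. It coincides with the exponent of the one-site tail obtained by the saddle point method in \cite{N15}, where the integral $w$ already appears.

The proofs use a few elementary consequences of (\ref{conc}). The ratios $\Lambda/t^2$ and $\Lambda'/t$ do not increase, so $0\le\Lambda''\le\Lambda'/t\le\kappa$. It follows that $4\pi\Lambda(\lambda)\le w(\lambda)\le2\pi\kappa\lambda^2$ and that $w/\lambda^2$ does not increase. By (\ref{Phi}), $w/\lambda^{3/2}$ increases. Therefore $\frac32w\le\lambda w'\le2w$, and
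\begin{equation}\label{Lw}
4\pi\Lambda(\lambda b)\le w(\lambda b)\le w(\lambda)\,(b^{5/4}+b^2),\qquad b\ge0 .
\end{equation}
At the maximum in (\ref{F}) we have $F=R^3(\lambda w'-w)$, and so
\begin{equation}\label{Fprop}
\tfrac12R^3w(\lambda)\le F\le R^3w(\lambda),\qquad F\le uQ\le3F,\qquad F\ge\frac{u^2R}{8\pi\kappa}.
\end{equation}
For $b\ge1$ the inequality $w(b^2\lambda)\ge b^3w(\lambda)$ gives $\Phi(bv)\le b^3\Phi(v)$. Thus $F$ increases in both arguments, and multiplying either of them by $b\ge1$ multiplies $F$ by at most $b^3$.

Finally, for a square-summable vector field $G$ we write $(G,p)=\sum_yG(y)\cdot p_y$. The exponential Chebyshev inequality reads
\begin{equation}\label{cher}
\ln\Pb\{(G,p)\ge h\}\le-th+\sum_y\Lambda(t|G(y)|),\qquad t\ge0 .
\end{equation}

\section{Upper bound: why no shape does better than the sphere}\label{s3}

We split the energy into a smooth and a local part, as is done for the free field in \cite{Sz15}. The local part will turn out to be unable to support a large cluster. The smooth part will be estimated by placing a test charge on the cluster.

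\subsection{Field of a charged conductor}

Let $\Omega$ be a finite union of closed cubes, with volume $4\pi R_\Omega^3/3$. Let $\mu$ be its equilibrium distribution of unit charge, and let $\phi(y)=Q\int d\mu(z)/|y-z|$. We claim that
\begin{equation}\label{tal}
\int\Lambda(|\nabla\phi|)\,dy\le W(Q,R_\Omega).
\end{equation}
For quadratic $\Lambda$ this is the classical statement that the ball has the least capacity for a given volume \cite{PoS}. In general it follows by Talenti's level-surface argument \cite{Tal}.

The potential is continuous and is harmonic in the unbounded component of the complement of $\Omega$. Everywhere else it equals its maximum $\phi_0$. For $0<t<\phi_0$ let $V(t)=4\pi r(t)^3/3$ be the volume of $\{\phi>t\}$, so that $r(t)\ge R_\Omega$. Critical points of a nonconstant harmonic function fill zero volume. By the coarea formula, $V$ is therefore locally absolutely continuous, with $J=-V'=\int_{\phi=t}dS/|\nabla\phi|$.

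For almost every $t$ the level surface is smooth and $\int_{\phi=t}|\nabla\phi|\,dS=4\pi Q$. The Cauchy--Schwarz and isoperimetric inequalities give $4\pi QJ\ge(4\pi r^2)^2$. Jensen's inequality for the concave increasing function $\psi$ now yields
\[
\int_{\phi=t}\psi(|\nabla\phi|^2)\frac{dS}{|\nabla\phi|}\le J\,\psi(4\pi Q/J)\le-V'(t)\,\Lambda\big(Q/r(t)^2\big).
\]
Integration over $t$ proves (\ref{tal}).

\subsection{Sparse subsets of a connected set}

Let $\|\cdot\|$ be the maximum norm; diameters of sets of sites are measured in this norm. Distinct sites are $*$-neighbors if $\|x-x'\|=1$. We use a variant of R\'ath's embedding of binary trees \cite{Rath}.

For $z\in10^n\Z^3$ define a family $\mathcal T_n(z)$ of sets of sites as follows. The only member of $\mathcal T_0(z)$ is $\{z\}$. The members of $\mathcal T_n(z)$ are the unions $T_1\cup T_2$ with $T_i\in\mathcal T_{n-1}(z_i)$, where $\|z_i-z\|\le21\cdot10^{n-1}$ and $\|z_1-z_2\|\ge8\cdot10^{n-1}$. By induction, each member $T$ lies within $3\cdot10^n$ of $z$, and its two halves are at least $2\cdot10^{n-1}$ apart. Hence $T$ has $2^n$ sites, and
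\begin{equation}\label{tree}
|\mathcal T_n(z)|\le43^{6(2^n-1)},\qquad\sum_{x'\in T}\frac1{1+|x-x'|}\le2\quad(x\in T).
\end{equation}

Any $*$-connected set of diameter at least $2\cdot10^n$ that has a site $x$ with $\|x-z\|<10^n$ contains a member of $\mathcal T_n(z)$. For $n=0$ this is clear, whatever the diameter. For $n\ge1$ the set has a site $x'$ with $\|x'-x\|=10^n$. We take for $z_1,z_2$ the points of $10^{n-1}\Z^3$ nearest to $x,x'$ and apply induction.

\subsection{Local part of the energy}

Put $L=\lceil R^{0.7}\rceil$ and $m=\lceil R^{0.85}\rceil$, and choose $n$ with $R^{0.2}\le2^n<2R^{0.2}$. Then $10^n=O(R^{0.67})=o(L)$, and $M=m2^n$ lies between $R^{1.05}$ and $4R^{1.05}$. Put $\epsilon=h_0/u+R^{-1/50}$, where the large constant $h_0$ is fixed below. We write $F$ for $F(u,R)$.

All error terms are covered by one estimate:
\begin{equation}\label{err}
\sum_y|G|^{5/4}\le C_0L^{1/2},\ \ \sum_y|G|^2\le\frac{C_0}M\quad\Longrightarrow\quad\Pb\{(G,p)\ge\epsilon u\}\le e^{-c\epsilon^2R^{0.05}F},
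\end{equation}
where $c$ depends on $C_0$. To prove it, take the maximizing $\lambda$ in (\ref{Phi}) and use (\ref{cher}) with $t=\lambda\beta$ and $\beta=c_1\epsilon MR$. By (\ref{Lw}) and (\ref{Fprop}), the logarithm of the probability is at most
\[
-\frac{\beta\epsilon F}{R^2}+\frac{C_0F}{2\pi R^3}\left(\beta^{5/4}L^{1/2}+\frac{\beta^2}M\right).
\]
For small $c_1$ the two terms other than the one with $L^{1/2}$ add up to at most $-c_1\epsilon^2MF/2R$. The remaining term is at most $F$, because $\beta^{5/4}L^{1/2}=O(R^{2.92})$. Since $\epsilon^2M/R\ge R^{0.01}$, (\ref{err}) follows.

Define the smooth part of the energy by
\[
\bar U(z)=\sum_yp_y\cdot q_L(z-y),\qquad q_L(x)=\frac{x}{\max(|x|,L)^3}.
\]
By Newton's theorem, $q_L$ is the average of $q$ over a ball of radius $L$. Divide the lattice into cubes of $L^3$ sites. Call a cube \emph{high} if $\bar U>(1-\epsilon)u$ at all its sites, and \emph{low} otherwise.

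If the origin belongs to a cluster of at least $s$ sites, it belongs to a connected set $S\subset[-s,s]^3$ of exactly $s$ sites on which $U>u$. Suppose that $S$ meets at least $27m$ low cubes. Then $m$ of them have indices congruent modulo 3, and so are separated by gaps of at least $2L$. The $i$th of these cubes contains a site $z_i$ with $\bar U(z_i)\le(1-\epsilon)u$. The diameter of $S$ exceeds $2\cdot10^n$, so $S$ contains a set $T_i$ from one of the families $\mathcal T_n$, lying within $4\cdot10^n$ of this cube. Consequently $(G,p)\ge\epsilon u$ for
\[
G=\frac1M\sum_{i=1}^m\sum_{x\in T_i}g_x,\qquad g_x(y)=q(x-y)-q_L(z_i-y).
\]

Let us check the conditions of (\ref{err}). With $d=1+|x-y|$ we have
\[
|g_x(y)|\le C\min(d^{-2},Ld^{-3})\le CL^{1/2}d^{-5/2}.
\]
Hence $\sum_y|g_x|^{5/4}\le CL^{1/2}$, and by convexity the same is true for $G$. The convolution of two powers $d^{-\alpha}$ with $3/2<\alpha<3$ is $O(d^{3-2\alpha})$, so
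\[
\sum_y|g_x(y)||g_{x'}(y)|\le C\min\left(\frac1{1+|x-x'|},\ \frac L{|x-x'|^2}\right).
\]
Fix $x\in T_i$ and sum over $x'$. By (\ref{tree}), the set $T_i$ contributes $O(1)$. The other sets contribute $O(2^nm^{1/3}/L)=o(1)$, because the sum of $|k|^{-2}$ over $m$ distinct nonzero lattice points is $O(m^{1/3})$. Thus $\sum_y|G|^2\le C/M$.

The number of choices of all the $z_i$ and $T_i$ is at most $[(Cs)^6\,43^{6\cdot2^n}]^m\le e^{CM}$. On the other hand, $\epsilon^2R^{0.05}F\ge ch_0^2M$ by (\ref{Fprop}). We fix $h_0$ so large that (\ref{err}) outweighs this number. Then the probability that some such $S$ meets $27m$ or more low cubes is at most $e^{-F}$.

\subsection{Smooth part of the energy}

In the remaining case $[-s,s]^3$ meets at least $k=\lceil s/L^3\rceil-27m$ high cubes. There are at most $\exp(CR^{0.9}\ln R)$ ways to choose $k$ cubes. Fix one choice, and let $\Omega$ be the union of the closed unit cubes centered at the sites of the chosen cubes. Then $R_\Omega\ge R(1-CR^{-0.05})$.

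For $z\in\Omega$ let $[z]$ be a nearest one of these sites. If the chosen cubes are all high, then
\[
(1-\epsilon)u\le\int\bar U([z])\,d\mu(z)=(G_1,p)+(G_2,p),
\]
where
\[
G_1(y)=\int q_L(z-y)\,d\mu(z),\qquad G_2(y)=\int\big[q_L([z]-y)-q_L(z-y)\big]d\mu(z).
\]
The last integrand is $O(\max(L,|z-y|)^{-3})$. Hence $G_2$ satisfies the conditions of (\ref{err}), and $\Pb\{(G_2,p)\ge\epsilon u\}\le e^{-F}$.

The vector $QG_1(y)$ is the average of $\nabla\phi$ over the ball of radius $L$ around $y$. Any such ball contains at most $(1+C/L)4\pi L^3/3$ lattice sites. The convexity of $\Lambda$ and (\ref{tal}) therefore give
\begin{equation}\label{smooth}
\sum_y\Lambda(Q|G_1(y)|)\le(1+C/L)\int\Lambda(|\nabla\phi|)\,dy\le(1+C/L)\,W(Q,R_\Omega).
\end{equation}
Using (\ref{cher}) with the best $t=Q$, we obtain
\[
-\ln\Pb\{(G_1,p)\ge(1-2\epsilon)u\}\ge F\left(\frac{(1-2\epsilon)u}{1+C/L},R_\Omega\right)\ge(1-C\epsilon)F .
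\]
Since $R^{0.9}\ln R\le\epsilon F$, summation over the choices of cubes gives
\begin{equation}\label{upper}
\Pi_s\le e^{-(1-C\epsilon)F}.
\end{equation}
This is one half of (\ref{main}).

\section{Lower bound: polarization around the cluster}\label{s4}

We now orient the dipoles as if they were in thermal equilibrium with a charged sphere, and show that the sphere is then almost filled by one cluster. Put
\[
h=h_1\sqrt{\ln u},\qquad u_1=u+h+uR^{-1/2},\qquad R_1=R\,(1+5/u+R^{-1/2}),\qquad\ell_0=R^{0.1},
\]
with a large constant $h_1$. Let $Q$ be the maximizer for $F_1=F(u_1,R_1)$, and note that $F_1\le(1+C\eta)F$. Let $\theta_y=-Qq(y)$ for $|y|>R_1$ and $\theta_y=0$ otherwise. Define the measure $\Pb_\theta$ by
\begin{equation}\label{tilt}
\ln\frac{d\Pb_\theta}{d\Pb}=\sum_y\big[\theta_y\cdot p_y-\Lambda(|\theta_y|)\big].
\end{equation}
The dipoles remain independent, and their means are $\bar p(y)=-P(|y|)\,y/|y|$ for $|y|>R_1$ and zero inside. Here $P(r)=\Lambda'(Q/\max(r,R_1)^2)$. The equation for $Q$ and the monotonicity of $\Lambda'/t$ give
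\begin{equation}\label{u1}
u_1=4\pi\int_{R_1}^\infty P(r)\,dr\ge4\pi R_1P(0).
\end{equation}

\subsection{Mean energy and cost of the polarization}

Let $U_\theta(x)=\sum_y\bar p(y)\cdot q(x-y)$ be the mean energy. Both $P(|y|)$ and $|y|^{-2}$ are nonincreasing functions of $|y|$, so the rearrangement inequality and (\ref{u1}) give
\[
|U_\theta(x)|\le C\sum_yP(|y|)(1+|y|)^{-2}\le Cu\quad\text{for all }x.
\]

For $|x|\le R_1$ the corresponding integral over $y$ is exactly $u_1$, by Gauss's theorem and (\ref{u1}). We compare the sum with the integral in each unit cell. The cells that meet the sphere $|y|=R_1$ or lie within distance 2 of $x$ contribute $O(P(0)\ln R)$. In the other cells outside the sphere the gradient of the integrand is $O(P(|y|)\,|x-y|^{-3})$, because $t\Lambda''\le\Lambda'$ and $|x-y|\le2|y|$. These cells contribute $O(P(0)\ln R)$ for $|y|\le2R_1$ and $O(u/R)$ for larger $|y|$. Thus
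\begin{equation}\label{mean}
|U_\theta(x)-u_1|\le Cu\,\frac{\ln R}R<uR^{-1/2},\qquad|x|\le R_1 .
\end{equation}

Under $\Pb_\theta$ the sum (\ref{tilt}) has the mean $\sum_yj(|\theta_y|)$, where $j(t)=t\Lambda'-\Lambda$ is increasing. Comparison with the integral over unit cells bounds this mean by
\[
4\pi\int_{R_1}^\infty j(Q/r^2)(r+1)^2dr+CR_1^2\,j(Q/R_1^2)\le(1+C/R)F_1 .
\]
Here we used $4\pi\int_{R_1}^\infty j(Q/r^2)\,r^2dr=F_1$ and $R_1^2j(Q/R_1^2)\le QP(0)\le CF_1/R$. In the same way, the variance is at most $\sum_y|\theta_y|\Lambda'(|\theta_y|)\le CF_1$. By Chebyshev's inequality, for any event $\mathcal G$,
\begin{equation}\label{cost}
\Pb_\theta(\mathcal G)\ge\tfrac34\quad\Longrightarrow\quad\Pb(\mathcal G)\ge\tfrac12e^{-(1+C/R)F_1-C\sqrt{F_1}}\ge e^{-(1+C\eta)F}.
\end{equation}

\subsection{Connectivity inside the sphere}

The Hessian of $\theta\mapsto\Lambda(|\theta|)$ has the eigenvalues $\Lambda''$ and $\Lambda'/t$, which do not exceed $\kappa$. Therefore
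\begin{equation}\label{subG}
\Pb_\theta\{(G,p-\bar p)\ge t\}\le\exp\Big(-t^2\big/\,2\kappa\textstyle\sum_y|G(y)|^2\Big),\qquad t\ge0 .
\end{equation}
Let $\xi=U-U_\theta$, and call a site a \emph{defect} if $\xi<-h$. By (\ref{mean}), every site with $|x|\le R_1$ that is not a defect has $U>u$. Since $\sum_y|q(x-y)||q(x'-y)|\le C/(1+|x-x'|)$, equations (\ref{tree}) and (\ref{subG}) give, for every $n\ge0$,
\begin{equation}\label{peierls}
\Pb_\theta\{\text{some member of }\mathcal T_n(z)\text{ consists of defects}\}\le e^{-(ch^2-C)2^n}.
\end{equation}

Call a site $x$ \emph{regular} if $\xi(x)\le h$ and the distance $\min_{y\in\Gamma}\|x-y\|$ to each $*$-connected component $\Gamma$ of the defects exceeds the diameter of $\Gamma$. Such a site lies outside the bounding box of each $\Gamma$.

If $\Gamma$ violates the distance condition, then for some $n$ it contains a member of $\mathcal T_n(z)$ with $\|z-x\|\le21\cdot10^n$. For finite $\Gamma$ take the largest $n$ with $2\cdot10^n\le\operatorname{diam}\Gamma$, or $n=0$ if there is none; for infinite $\Gamma$ take any large $n$. Summing (\ref{peierls}) over $n$ and $z$, we see that a site is irregular with probability at most $1/u$ if $h_1$ is large enough.

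Let $\mathcal B$ be the set of sites with $|x|\le R_1-3\ell_0$, and let $\mathcal G$ be the event that
\begin{itemize}
\item[(i)] every $*$-component of defects that meets $\{|x|\le R_1\}$ has diameter at most $\ell_0$;
\item[(ii)] at most $10|\mathcal B|/u$ sites of $\mathcal B$ are irregular;
\item[(iii)] $U(x)\le u\ln R$ for all $\|x\|\le3s$.
\end{itemize}
Under $\Pb_\theta$, condition (i) fails with probability at most $CR^3\exp(-cR^{0.03})$, by (\ref{peierls}). Condition (ii) fails with probability at most $1/10$, by Markov's inequality. Condition (iii) fails with probability at most $Cs^3\exp(-c\ln^2R)$, by (\ref{subG}). Hence (\ref{cost}) applies to $\mathcal G$.

We need the following theorem of Kesten \cite{Kes}; a short proof is given in \cite{Tim}. For a finite $*$-connected set $\Gamma$, let $\partial\Gamma$ consist of the $*$-neighbors of $\Gamma$ that can be joined to infinity by a nearest-neighbor path avoiding $\Gamma$. Then $\partial\Gamma$ is connected through nearest neighbors. Consequently, if both ends of a path lie outside the bounding box of $\Gamma$, the part of the path from its first to its last visit to $\Gamma$ can be replaced by a detour in $\partial\Gamma$.

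On $\mathcal G$, join two regular sites of $\mathcal B$ by a path in $\mathcal B$, and make such detours around the components of defects one after another. The detours contain no defects, and by (i) they stay in $\{|x|\le R_1\}$. Thus all regular sites of $\mathcal B$ belong to one cluster $\mathcal C$, and
\[
|\mathcal C|\ge(1-10/u)|\mathcal B|\ge(1-10/u)(1+5/u)^3s\ge s .
\]
Translation invariance gives $\Pi_s\ge\Pb(\mathcal G)/|\mathcal B|$. Together with (\ref{cost}) and (\ref{upper}), this proves (\ref{main}).

For bounded dipoles, and so for rigid dipoles at any concentration, the condition (\ref{conc}) can be dropped if $u\le R^{1/3}$. Equation (\ref{main}) then holds with the Gaussian exponent $F=u^2R/8\pi\kappa$. Indeed, (\ref{subG}) holds for every $\theta$ with $\kappa$ replaced by $\max|p|^2$, and this gives (\ref{err}) directly. Elsewhere we use the Gaussian values of $Q$, which are $O(uR)$. The arguments of $\Lambda$ are then $O(R^{-1/15})$ in (\ref{smooth}) and $O(R^{-2/3})$ in (\ref{tilt}). Replacing $\Lambda$, $\Lambda'$ and $\Lambda''$ by their Gaussian forms produces relative errors $O(R^{-2/15})$ and $O(R^{-4/3})$, respectively, which are absorbed in the estimates above.

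\section{Clusters of a prescribed size}\label{s5}

Differentiating (\ref{F}) and using (\ref{Fprop}), we find
\[
\frac{\partial\ln F}{\partial\ln R}=\frac{4\pi R^3\Lambda(\lambda)}F\ge\frac{2\Lambda(\lambda)}{\kappa\lambda^2}.
\]
The right side is bounded away from zero if $u/R$ is bounded. The same is true for all $u/R$ if the dipoles have a Gaussian component, since then $\Lambda\ge\gamma^2t^2/2$.

In either case take $\delta=C_1\eta$ with a large constant $C_1$. By (\ref{upper}), the probability that a cluster of more than $(1+\delta)s$ sites meets $\mathcal B$ is less than $\Pb(\mathcal G)/2$. Hence the event
\[
\mathcal G'=\mathcal G\cap\{s\le|\mathcal C|\le(1+\delta)s\}
\]
has probability at least $e^{-(1+C\eta)F}$. This proves (\ref{window}).

To prove (\ref{exact}), we remove the excess sites from $\mathcal C$ by subtracting a suitable function $f$ from the energy. The Gaussian component allows us to do this at a small cost and without disturbing any site outside the support of $f$.

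\subsection{Cost of a local change of the energy}

For a finitely supported $f$ we need a square-summable vector field $v$ with $\sum_yv_y\cdot q(x-y)=f(x)$. In Fourier space one can take $\hat v=\hat f\,\hat q^{\,*}/|\hat q|^2$, which gives
\[
N(f)^2:=\sum_y|v_y|^2=\int_{[-\pi,\pi]^3}\frac{|\hat f|^2}{|\hat q|^2}\,\frac{d^3k}{(2\pi)^3}.
\]
To bound $\hat q$ from below, write $|x|^{-3}=2\pi^{-1/2}\int_0^\infty t^{1/2}e^{-t|x|^2}dt$ and put $\Theta_t(k)=\sum_{n\in\Z}e^{-tn^2+ink}$. The first component of $\hat q$ is
\[
\hat q_1(k)=-\frac{2i}{\sqrt\pi}\int_0^\infty t^{1/2}\,\Theta_t'(k_1)\Theta_t(k_2)\Theta_t(k_3)\,dt .
\]
The integral converges at $t=0$ in the mean square sense. Poisson summation gives $\Theta_t(k)\ge\sqrt{\pi/t}\,e^{-k^2/4t}$. Jacobi's triple product, with $b_n=e^{-(2n-1)t}$, gives
\[
-\frac{\Theta_t'(k)}{\Theta_t(k)\sin k}=\sum_{n\ge1}\frac{2b_n}{1+2b_n\cos k+b_n^2}\ge\frac1{4\sinh t}.
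\]
Thus the integrand for $\hat q_1$ has a fixed sign. Keeping only $t\le1$, and treating the other components in the same way, we obtain
\begin{equation}\label{qhat}
|\hat q(k)|^2\ge c\,|k|^{-4}(\sin^2k_1+\sin^2k_2+\sin^2k_3).
\end{equation}
In particular $|\hat q|^{-2}$ is integrable, so $N(f)\le C$ for the indicator of one site.

Fix a smooth function $0\le\chi\le1$ that equals 1 on $[-1,1]^3$ and vanishes outside $[-2,2]^3$. For $f(y)=\chi((y-x)/\ell)$ with $\ell\ge1$, summation by parts gives $|\hat f|\le C\ell^3(1+\ell|k|)^{-4}$. Then (\ref{qhat}) gives $N(f)\le C\sqrt\ell$.

\subsection{Removal of the excess sites}

Take a configuration in $\mathcal G'$; the words ``defect'' and ``regular'' always refer to this initial configuration. Let $D$ be the excess of the current cluster size over $s$, so that initially $0\le D\le\delta s$. As long as $\ell=\lfloor D^{1/3}/9\rfloor\ge\ell_0$, we make a cavity by subtracting $u\chi((y-x)/\ell)$ from $U(y)$.

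The center $x$ is a site with $|x|\le R/2$ that satisfies two conditions. First, $\|x-x_i\|>10\ell_i$ for every earlier cavity $(x_i,\ell_i)$. Second, at least half of the sites with $\|y-x\|\le\ell$ are regular. We show by induction that such a center exists, that the step removes between $\ell^3$ and $D$ sites from the cluster, and that all removed sites satisfy $\|y-x\|\le4\ell$.

The first condition excludes at most $C\sum\ell_i^3\le C\delta s$ centers. By (ii), the second excludes at most $Cs/u$. So a center exists. Since $\ell\le\ell_i$, the cube $\|y-x\|\le4\ell$ has not been affected by the earlier steps, and it lies in $\mathcal B$. Its regular sites belong to the cluster and have $U\le2u$ by (\ref{mean}). Those with $\|y-x\|\le\ell$ are therefore removed, and there are at least $\ell^3$ of them.

Now let $\Gamma$ be the cube $\|y-x\|\le2\ell$ together with the components of defects that meet it or are $*$-adjacent to it. By (i), $\Gamma\cup\partial\Gamma$ lies in the cube $\|y-x\|\le3\ell+2$. The set $\partial\Gamma$ has no defects and its energies are unchanged, so $U>u$ on it. Using detours in $\partial\Gamma$, we see that all sites of the cluster with $\|y-x\|>4\ell$ remain connected to one another. They determine the new cluster, which is a subset of the old one because the energy has only decreased. The loss is at most $(8\ell+1)^3\le D$, which completes the induction.

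Each step reduces $D$ by at least a fixed fraction. The procedure thus stops after $O(\ln R)$ steps, with $\sum\sqrt{\ell_i}\le C\delta^{1/6}\sqrt R$ and a remaining excess $D=O(R^{0.3})$. We then delete $D$ successive leaves of a spanning tree of the cluster, by subtracting $u\ln R$ at each of them. The cluster lies in $\|x\|\le3s$, so by (iii) these sites fall below the threshold. What remains is a cluster of exactly $s$ sites.

The total subtracted function satisfies
\[
N(f)\le Cu\big(\delta^{1/6}\sqrt R+R^{0.3}\ln R\big)\le C\delta^{1/6}\sqrt F,
\]
and it belongs to a fixed family of at most $\exp(CR^{0.3}\ln R)$ functions. Let $\mathcal A$ be the set of landscapes in which a cluster of exactly $s$ sites meets $\|x\|\le3s$. For at least one nonrandom $f$ in this family we must have $\Pb\{U-f\in\mathcal A\}\ge e^{-(1+C\eta)F}$.

Subtracting $f$ amounts to shifting the Gaussian vectors $g_y$ by $-v_y/\gamma$. The Cameron--Martin formula and H\"older's inequality give, for $0<b<1$,
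\[
\Pb\{U-f\in\mathcal A\}\le\Pb\{U\in\mathcal A\}^{1-b}\exp\frac{N(f)^2}{2\gamma^2b}.
\]
We take $b=\delta^{1/6}$ and use $\Pb\{U\in\mathcal A\}\le(6s+1)^3sn_s$. The result is $n_s\ge\exp[-(1+C\eta^{1/6})F]$. Together with (\ref{upper}), this proves (\ref{exact}).

\section{Conclusion}

We have shown that the statistics of large deep clusters in the dipolar glass is determined, to leading order in the exponent, by the cost of polarizing the medium around a conducting sphere. The resulting formula (\ref{main}) holds for any ratio of the threshold to the cluster radius. In the Gaussian regime it replaces the coefficient $B_d\approx0.34$ by $B\approx0.41$, so that domain averages overestimate the cluster numbers by an exponentially large factor. For rigid dipoles it connects this regime with the cubic tail of the density of states.

For strictly rigid dipoles our lower bound concerns the cumulative quantity $\Pi_s$ and narrow intervals of sizes. We have proved it for each individual $s$ only in the presence of a Gaussian component. The power-law prefactor of $n_s$ is not determined. The error bounds are not optimized and give no numerical information at $U_0/\sigma\le4$, where the simulations of \cite{NVdA,N09} produced the slope $0.31$. Our results imply that this slope cannot persist for sufficiently deep and large clusters.

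\end{document}
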